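# The minimum book size in graphs of high edge density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local form of the Erdős–Rademacher problem asks how many triangles must share one edge in a graph of given order and size. We solve it asymptotically for every edge density above an absolute constant $\alpha_0<1$, and we describe all almost extremal graphs. The answer is piecewise algebraic and jumps at each Turán density in this range. It follows that the product construction conjectured to be optimal by Bollobás and Nikiforov is not optimal at any irrational density in $(1/2,1)$, nor on a dense set of rational ones.

## 1 Introduction

The smallest number of $r$-cliques forced by a given edge density is now known asymptotically. It was found by Razborov [17] for $r=3$, by Nikiforov [15] for $r=4$ and by Reiher [18] in general. The almost extremal graphs were characterised by Pikhurko and Razborov [16] for triangles and by Kim, Liu, Pikhurko and Sharifzadeh [10] for all $r$. See [12] for an exact result on triangles, and [11, 14] for recent extensions in which another clique density is prescribed.

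These theorems say little about how evenly the cliques can be distributed. The basic question of this kind goes back to Erdős's 1962 paper on Rademacher's theorem [3]. The *book size* $\operatorname{bk}(G)$ is the largest number of triangles of $G$ containing a common edge. How small can it be if $G$ has $n$ vertices and $m$ edges? Denote the minimum by $\beta(n,m)$ and put
$$\beta(\alpha):=\lim_{n\to\infty}\frac1n\,\beta\Big(n,\Big\lfloor\alpha\binom n2\Big\rfloor\Big).$$
The limit exists by Lemma 2.2, and it is zero for $\alpha\le1/2$.

Erdős [3] showed that more than $n^2/4$ edges force a book of linear size. The sharp bound $n/6$ is due to Edwards (unpublished) and to Khadžiivanov and Nikiforov [9]; see [2] for more on this threshold. Goodman's counting argument [7] gives $\beta(\alpha)\ge2\alpha-1$, with equality at the Turán densities $1-1/k$. Bollobás and Nikiforov [1] determined $\beta(\alpha)$ for an infinite sequence of densities between $1/2$ and $2/3$. As far as we know, $\beta$ has not been determined on any subinterval of $(1/2,1)$.

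Extending a construction of Erdős, Faudree and Győri [4], Bollobás and Nikiforov also proposed a formula for $\beta$. Given $\alpha\in(1/2,1)$, let $r_1$ be the least integer with $1-1/r_1\ge\alpha$. If the inequality is strict, repeat with $\alpha/(1-1/r_1)$. This gives the *greedy expansion*
$$\alpha=\prod_i\Big(1-\frac1{r_i}\Big),\qquad r_1\ge3,\quad r_{i+1}>(r_i-1)^2,$$
which is finite precisely for rational $\alpha$. Blow-ups of the tensor product of the cliques $K_{r_i}$ show that $\beta(\alpha)\le\pi(\alpha):=\prod_i(1-2/r_i)$.

**Conjecture 1.1** (Bollobás and Nikiforov [1]; see also [5]). *We have $\beta(\alpha)=\pi(\alpha)$ for every rational $\alpha\in(1/2,1)$.*

### 1.1 Main result

At high densities the optimal graphs look quite different. Take $k\ge3$ independent sets of size $cn$ and join them completely to each other. Join each remaining vertex to each vertex of these sets independently with probability $p$. There are two kinds of edges, and we choose $c$ so that both kinds lie in asymptotically equally many triangles.

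Explicitly, for $\frac{k-2}{k-1}\le p\le1$ put
$$q:=kp^2+(k-1)p-(k-2),\qquad c:=p^2/q.$$
The edge density and the normalised book size are then
$$a_k(p):=\frac{kp^3\big(3(k-1)p-2(k-2)\big)}{q^2},\qquad b_k(p):=\frac{(k-1)p^3}{q}.$$
Given $\alpha\in(2/3,1)$, define $k$ by $1-\frac1k<\alpha\le1-\frac1{k+1}$. By Lemma 2.1 there is a unique $p$ with $a_k(p)=\alpha$. We set $h(\alpha):=b_k(p)$, and we reserve $k,p,c$ for these functions of $\alpha$.

**Theorem 1.2.** *There is an integer $k_0$ such that $\beta(\alpha)=h(\alpha)$ for every $\alpha\in(1-1/k_0,1)$.*

By Lemma 2.1, it follows that $\beta$ is discontinuous at $1-1/k$ for each $k\ge k_0$. We also obtain the analogue for books of the structure theorems in [10, 16].

**Theorem 1.3.** *For every $\alpha\in(1-1/k_0,1)$ and $\varepsilon>0$ there are $\eta>0$ and $n_0$ with the following property. Let $G$ have $n\ge n_0$ vertices, at least $(\alpha-\eta)\binom n2$ edges, and $\operatorname{bk}(G)\le(h(\alpha)+\eta)n$. Then $V(G)$ has a partition $V_1,\dots,V_{k+1}$, with $|V_i|=\lfloor cn\rfloor$ for $i\le k$, such that:*

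1. *after changing at most $\varepsilon n^2$ adjacencies, all parts are independent and $V_1,\dots,V_k$ are completely joined to each other;*
2. *all but $\varepsilon n$ vertices of $V_{k+1}$ have $(pc\pm\varepsilon)n$ neighbours in each of $V_1,\dots,V_k$;*
3. *all but $\varepsilon n^2$ pairs of vertices from different parts among $V_1,\dots,V_k$ have $(p^2(1-kc)\pm\varepsilon)n$ common neighbours in $V_{k+1}$.*

The tail of a greedy expansion is close to $1$, so these results have consequences throughout $(1/2,1)$.

**Corollary 1.4.** *We have $\beta(\alpha)<\pi(\alpha)$ whenever some term $r_j$ of the greedy expansion exceeds $k_0$ and is not the last one. This holds for all irrational $\alpha\in(1/2,1)$ and for a dense set of rational $\alpha$.*

The failure of Conjecture 1.1 can also be checked directly. For $\alpha=0.891=\frac9{10}\cdot\frac{99}{100}$ it predicts the value $0.784$, whereas
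$$a_9(15/16)=\frac{4131000}{2153^2}>0.891,\qquad b_9(15/16)=\frac{3375}{4306}<0.784.$$
We do not compute $k_0$, and we do not determine $\beta$ on the range below $1-1/k_0$.

The lower bound is proved in the complement of an extremal graph. There the book condition says that non-adjacent vertices of typical degree have very few common neighbours, much as in the closed graphs of Fox, Roughgarden, Seshadhri, Wei and Wein [6]. This splits the complement approximately into cliques. Goodman's count of induced two-edge paths assigns a strictly concave cost to each undersized clique, so there is essentially only one of them. We then pass from approximate to exact structure, in the spirit of the stability method of Simonovits [19]. The delicate case is when the exceptional clique is almost as large as the others, since then the product construction ties with ours to first order.

**Organisation.** Section 1.2 states the result for graphons. Section 2 records the properties of the construction and deduces the statements above. Section 3 proves the graphon theorem.

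### 1.2 Graphons with minimum book size

We use the standard theory of graph limits [13]. A *graphon* is a symmetric measurable function $W:\Omega^2\to[0,1]$ on a standard non-atomic probability space, and $t(F,W)$ is the homomorphism density of $F$ in $W$. Write $W_u:=W(u,\cdot)$. Let $\operatorname{bk}(W)$ be the essential supremum of $\int W_uW_v$ over the pairs with $W(u,v)>0$. All statements about vertices, or tuples of vertices, are meant to hold almost everywhere.

**Definition 1.5.** The family $\mathcal H_\alpha$ consists of the graphons $W$ for which there is a partition $\Omega_1,\dots,\Omega_{k+1}$, with $\Omega_1,\dots,\Omega_k$ of measure $c$, such that:

1. $W=0$ on each $\Omega_i^2$, and $W=1$ on $\Omega_i\times\Omega_j$ for distinct $i,j\le k$;
2. $\int_{\Omega_i}W_w=pc$ for $w\in\Omega_{k+1}$ and $i\le k$;
3. $\int_{\Omega_{k+1}}W_uW_v=p^2(1-kc)$ for $u\in\Omega_i$, $v\in\Omega_j$ and distinct $i,j\le k$.

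Let $W^*$ be the member that equals $p$ between $\Omega_{k+1}$ and its complement.

**Theorem 1.6.** *Let $\alpha\in(1-1/k_0,1)$, where $k_0$ is a sufficiently large absolute constant. Every graphon $W$ with $t(K_2,W)=\alpha$ satisfies $\operatorname{bk}(W)\ge h(\alpha)$, with equality if and only if $W\in\mathcal H_\alpha$.*

## 2 Preliminaries

### 2.1 Properties of $\mathcal H_\alpha$ and $h$

**Lemma 2.1.** *Let $k\ge3$ and $1-\frac1k<\alpha\le1-\frac1{k+1}$. There is a unique $p\in[\frac{k-2}{k-1},1]$ with $a_k(p)=\alpha$. Every $W\in\mathcal H_\alpha$ has edge density $\alpha$ and book size $h(\alpha)$, and it is not regular unless $p=1$. Moreover,*
$$1-\frac2k<h(\alpha)\le1-\frac2{k+1},\qquad\lim_{\alpha\downarrow1-1/k}h(\alpha)>1-\frac2k.$$

*Proof.* The derivatives of $a_k$ and $b_k$ have the signs of
$$\big(3(k-1)^2+k(k-2)\big)p^2-7(k-1)(k-2)p+3(k-2)^2$$
and $kp^2+2(k-1)p-3(k-2)$ respectively. Both quadratics are convex, negative at $\frac{k-2}{k-1}$ and positive at $1$. So both functions first decrease and then increase. The endpoint values of $(a_k,b_k)$ are $(1-\frac1k,1-\frac2k)$ and $(1-\frac1{k+1},1-\frac2{k+1})$. This gives the existence and uniqueness of $p$, and the upper bound on $h$.

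A member of $\mathcal H_\alpha$ has edge density $k(k-1)c^2+2kc(1-kc)p=a_k(p)$. Its two kinds of edges have codegrees $(k-1)cp$ and $(k-2)c+p^2(1-kc)$, both equal to $b_k(p)$. Regularity would require $kcp=(k-1)c+p(1-kc)$. This reduces to $(p-1)(kp-k+2)=0$, and hence to $p=1$.

Finally, every graphon with edge density $\alpha>0$ and degree function $d$ satisfies
$$\alpha\operatorname{bk}(W)\ge t(K_3,W)\ge2\int d^2-\alpha.$$
Thus $\operatorname{bk}(W)\ge2\alpha-1$, with strict inequality unless $W$ is regular. Applying this to $W^*$ gives the lower bound on $h$. For the last assertion, apply it to the limit of $W^*$ as $\alpha\downarrow1-1/k$. This limit has $\frac{k-2}{k-1}<p<1$, so it is not regular. ∎

### 2.2 From extremal graphons to graphs

**Lemma 2.2.** *If graphs $G_n$ converge to $W$, then $\operatorname{bk}(W)\le\liminf\operatorname{bk}(G_n)/v(G_n)$. The limit $\beta(\alpha)$ exists and equals the minimum of $\operatorname{bk}(W)$ over graphons of edge density $\alpha$.*

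*Proof.* Let $b$ be the lower limit, and let $B_j$ consist of $j$ triangles on a common edge. Then
$$\iint W(u,v)\Big(\int W_uW_v\Big)^j\,du\,dv=t(B_j,W)\le b^j$$
for every $j$, so $\operatorname{bk}(W)\le b$. By compactness, some graphon of edge density $\alpha$ has book size at most the lower limit of the sequence defining $\beta(\alpha)$.

Conversely, let $W$ have edge density $\alpha$, and take a $W$-random graph of order $n$. By Hoeffding's inequality [8], its book size is at most $(\operatorname{bk}(W)+o(1))n$ with probability $1-o(n^{-2})$. Its number of edges is an integer between $0$ and $n^2$ with mean $\alpha\binom n2$. Hence this number is at least $\lfloor\alpha\binom n2\rfloor$ with probability at least $n^{-2}$. Take an outcome with both properties and delete the surplus edges. ∎

Theorem 1.2 now follows from Theorem 1.6. The next deduction follows the pattern of [10, 16].

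*Proof of Theorem 1.3.* Suppose there are counterexamples with $\eta\to0$ and $n\to\infty$. A subsequence converges to a graphon $W$ with $t(K_2,W)\ge\alpha$ and $\operatorname{bk}(W)\le h(\alpha)$. The edge density equals $\alpha$, since otherwise a scalar multiple of $W$ contradicts Theorem 1.6. So $W\in\mathcal H_\alpha$, and we may take its parts to be consecutive intervals of $[0,1]$.

A convergent graph sequence can be labelled so that it converges in the cut norm [13, Chapter 11]. Split each labelled graph into the corresponding consecutive parts. Property 1 follows directly. The first two moments of the degrees in Property 2, and of the codegrees in Property 3, are continuous in the cut norm. So Chebyshev's inequality gives these properties for large $n$, a contradiction. ∎

*Proof of Corollary 1.4.* Put $\alpha':=\prod_{i\ge j}(1-1/r_i)$. Then $1-\frac1{r_j-1}<\alpha'<1-\frac1{r_j}$, so Theorem 1.6 applies to $\alpha'$ with $p<1$. The product graphon for $\alpha'$ is regular, and hence lies outside $\mathcal H_{\alpha'}$. Thus $\beta(\alpha')<\prod_{i\ge j}(1-2/r_i)$. Edge density and book size are multiplicative under tensor products, so
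$$\beta(\alpha)\le\beta(\alpha')\prod_{i<j}(1-2/r_i)<\pi(\alpha).$$
Irrational numbers have infinite expansions. Long truncations of these expansions give a dense set of rational examples. ∎

## 3 Proof of the main result

By Lemma 2.1 it suffices to prove, for large $k$, that $t(K_2,W)=\alpha$ and $\operatorname{bk}(W)\le h(\alpha)$ imply $W\in\mathcal H_\alpha$. Suppose there is a sequence of counterexamples with $k\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices and indices. In particular, $A=o(B)$ means $|A|\le\eta_kB$ with $\eta_k\to0$, also when $B=0$.

Put
$$N:=\frac2{1-h(\alpha)},\qquad z:=N-k\in(0,1].$$
**From now on the measure on $\Omega$ is multiplied by $N$**, and $|A|$ denotes the measure of $A$. A set $A$ is *independent* if $W=0$ on $A^2$. Define
$$U:=1-W,\qquad y(u):=\int U_u-1,\qquad C(u,v):=\int U_uU_v,\qquad Y:=\int y.$$
Note that $Y=(1-\alpha)N^2-N$ depends only on $\alpha$. The book condition says that $\int W_uW_v\le N-2$ on edges, that is,
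$$C(u,v)\le y(u)+y(v)\qquad\text{whenever }W(u,v)>0.\tag{3.1}$$
The induced two-edge paths of $U$ with centre $x$ are counted by
$$L(x):=\iint U(x,u)U(x,v)W(u,v)\,du\,dv.$$

**Claim 1.** *We have $\int|y|\le2Y$, $y\ge-Y$ and $\int L\le2NY$.*

*Proof.* The first two bounds are clear if $y\ge0$. Otherwise let $-\eta<0$ be the essential infimum of $y$. By (3.1) the set $\{y<0\}$ is independent, so its measure is at most $1$. Thus the negative part of $y$ has integral at most $\eta$. Applying (3.1) to vertices with $y(u)$ close to $-\eta$ shows that the positive part has integral at least $(N-1)\eta$. The first two bounds follow. Finally,
$$\int L=\iint WC\le2\int y(N-1-y)\le2NY.\qquad∎$$

We compare $W$ with $W^*$, which has the same $N$ and $Y$ and attains equality in (3.1). Let the first $k$ parts of $W^*$ have measure $n_*$, and the last part measure $m_*$. Let $y_*$ and $y'_*$ be the corresponding values of its function $y$. Put $M_*:=1-p$ and $\delta:=1-m_*$. Then
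$$\begin{aligned}1+y_*&=n_*+m_*M_*,&\qquad2y_*&=m_*M_*^2,\\1+y'_*&=m_*+kn_*M_*,&y_*+y'_*&=(n_*+m_*)M_*.\end{aligned}\tag{3.2}$$
Since $m_*\le n_*$ and $kn_*+m_*=N$, we have $n_*=1+O(1/k)$. Also $M_*\le1/(k-1)$. Using $Y=kn_*y_*+m_*y'_*$, we obtain from (3.2) that
$$kM_*=\delta+O(\delta/k),\qquad z=m_*^2+O(\delta/k),\qquad2kY=\varphi(m_*^2)+O(\delta/k),\tag{3.3}$$
where
$$\varphi(a):=\sqrt a\,(1-\sqrt a)(3+\sqrt a)=3a^{1/2}-2a-a^{3/2}.$$
In particular $Y=O(\delta/k)$ and $1-z=O(\delta)$.

If $p=1$, then $Y=0$, so $y=0$ and $L=0$. The support of each $U_x$ is then an independent set of measure $1$, and $U$ vanishes between it and its complement. These sets partition $\Omega$, so $W\in\mathcal H_\alpha$. Hence $p<1$ and $\delta>0$.

Passing to a subsequence, assume that $m_*\to\theta\in[0,1]$. Implicit constants may depend on $\theta$.

### 3.1 The approximate structure

Put $\varepsilon:=k^{-1/2}$ and $Z:=\{y>\varepsilon\}$. By Claim 1,
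$$\int_Z(1+y)=O(Y/\varepsilon)=o(\delta),\qquad\text{and }|y|\le\varepsilon\text{ outside }Z.\tag{3.4}$$
Choose $V_1,V_2,\dots$ successively, with $V_i$ an independent set of maximum measure outside $Z\cup V_1\cup\dots\cup V_{i-1}$. The maximum is attained, because a weak limit of indicators of independent sets has independent support. The measures $n_i:=|V_i|$ are non-increasing and at most $1+\varepsilon$.

**Claim 2.** (a) *Let $n_i>2\varepsilon$ and $w\notin Z$. Suppose that $w\notin V_1\cup\dots\cup V_i$, or that $w\in V_j$ with $j\ne i$ and $n_i+n_j>1+\varepsilon$. Then $\int_{V_i}U_w\le2\varepsilon$.*

(b) *Let $f:\Omega\to[0,1]$ vanish on $Z\cup V_1\cup\dots\cup V_{i-1}$, and let $d:=\int f>6\varepsilon$. Then*
$$\iint f(u)f(v)W(u,v)\,du\,dv\ge d(d-n_i)/3.$$

*Proof.* (a) If $W_w$ does not vanish on $V_i$, then (3.1) gives the bound, since $C(w,u)\ge\int_{V_i}U_w$ for $u\in V_i$. In the first case, the vertices $w$ for which $W_w$ vanishes on $V_i$ form an independent set together with $V_i$, again by (3.1). So they form a null set. In the second case such a vertex would have $1+y(w)\ge n_i+n_j>1+\varepsilon$.

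(b) Consider the vertices $u$ in the support of $f$ with $\int fW_u\le d/3$. Any two of them have $C(u,v)\ge d/3>2\varepsilon$. So they form an independent set, which has measure at most $n_i$. The remaining vertices give the bound. ∎

**Claim 3.** *We have $n_k=1+o(1)$ and $n_{k+1}=\theta+o(1)$. The complement of $V_1\cup\dots\cup V_{k+1}$ has measure $o(1)$.*

*Proof.* Fix a small $\gamma>0$. The implicit constants below do not depend on it. Let $V'=V_1\cup\dots\cup V_j$ be the union of the sets with $n_i\ge1-\gamma$, and let $S':=\Omega\setminus(V'\cup Z)$.

For $u\in V_i\subseteq V'$, the $U$-degree of $u$ outside $V_i$ is $1+y(u)-n_i\le2\gamma$. Let $X$ be the integral of this outside degree over $V'$. Claim 2(a) and (3.4) give
$$\int_{V'}L\ge2(1-2\gamma)X-o(1).$$
Since $\int L\le\varphi(z)+o(1)$, we have $X=O(1)$. Averaging the outside degree over each $V_i$ and summing gives $|V'|=j-X+O(\gamma)$.

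For $x\in S'$ put $d(x):=\int_{S'}U_x$. Then $\int_{V'}U_x=1-d(x)+o(1)$. For $u\in V'$, Claim 2(a) gives $C(x,u)\le2\varepsilon+2\gamma\le3\gamma$. Subtracting the $U$-triangles at $x$ from its squared $U$-degree, we get
$$L(x)\ge1-d(x)^2-6\gamma\int_{V'}U_x-o(1).$$
If $d(x)\le1-\gamma/2$, this is at least $\gamma/7$. Otherwise Claim 2(b), applied to $U_x\mathbf 1_{S'}$, gives $L(x)\ge\gamma/7$. Hence $|S'|=O(1/\gamma)$. With $A:=X-\iint_{S'\times V'}U\ge0$, the estimates so far yield
$$\begin{gathered}N=j-A+\int_{S'}d+O(\gamma),\\2A+\int_{S'}(3-2d-d^2)\le\varphi(z)+O(\gamma).\end{gathered}\tag{3.5}$$

Next we show that $d$ is $o(1)$-close in $L^1(S')$ to the function that equals $n_i$ on each $V_i$ and zero elsewhere. Fix $\omega>0$. Only boundedly many sets $V_i\subseteq S'$ have $n_i\ge\omega$. By Claim 2(a), $U$ has total mass $o(1)$ between different such sets, and between them and the remainder $R$ of $S'$. Put $d_R(x):=\int_RU_x$. Claim 2(b) and (3.1) give
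$$\frac13\int_Rd_R\max(d_R-\omega,0)\le\iint_{R^2}WC\le2\varepsilon|R|^2=o(1).$$
Since $\omega$ is arbitrary, the assertion follows.

Now let $\gamma\to0$ sufficiently slowly. Write $a_i:=n_i^2$, and let $\mu_0$ be the measure of the set not covered by any $V_i$. Then (3.5) becomes
$$\begin{gathered}k+z=j-A+\sum_{i>j}a_i+o(1),\\2A+3\mu_0+\sum_{i>j}\varphi(a_i)\le\varphi(z)+o(1).\end{gathered}\tag{3.6}$$

The function $\varphi$ is strictly concave on $[0,1]$, vanishes at both ends, and has slope $-2$ at $1$. Extend it to $\mathbb R$ with period $1$. Concavity gives $\varphi(a+a')\le\varphi(a)+\varphi(a')$, with strict inequality if $a,a'\notin\mathbb Z$. (For $a,a'\in(0,1)$ with $a+a'>1$, apply the usual argument to $\varphi(1-\cdot)$.) Also $\varphi(-a)<2a$ for $a>0$.

Fix $\omega>0$ again. If two of the $a_i$ with $i>j$ lay in $[\omega,1-\omega]$, strict subadditivity would contradict (3.6) for large $k$. We may therefore let $\omega\to0$ so slowly that there is at most one such term. Call it $a_0$, and put $a_0:=0$ if there is none.

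The terms below $\omega$ satisfy $\varphi(a_i)\ge2\sqrt{a_i}$, so these $a_i$ sum to $o(1)$. The terms above $1-\omega$ satisfy $\varphi(a_i)=(2-o(1))(1-a_i)$. Let $A'=O(1)$ be the sum of $A$ and all these numbers $1-a_i$, and let $j'$ be $j$ plus the number of these terms. Then
$$k+z=j'+a_0-A'+o(1).$$
So $\varphi(z)\le\varphi(a_0)+\varphi(-A')+o(1)$, and (3.6) gives
$$\big(2A'-\varphi(-A')\big)+3\mu_0+2\sum_{i>j,\ a_i<\omega}n_i=o(1).$$
All three terms are non-negative. Hence $A'=o(1)$, and a set of measure $o(1)$ remains after removing $j'$ sets of measure $1+o(1)$ and one set of measure $\sqrt{a_0}$. Moreover $j'+a_0=k+\theta^2+o(1)$. Each of the possibilities $j'\in\{k-1,k,k+1\}$ gives the claim. ∎

### 3.2 The slack in the book condition

From now on, $i$ and $j$ range over $\{1,\dots,k\}$. Put
$$V:=V_1\cup\dots\cup V_k,\qquad S:=\Omega\setminus V,\qquad m:=|S|=\theta+o(1).$$
For $w\notin V_i$, let $M_i(w)$ be the average of $U_w$ over $V_i$. For $i\ne j$, let $M_{ij}$ be the average of $U$ over $V_i\times V_j$. For $u\in V_i$ put
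$$D(u):=\int_{V\setminus V_i}U_u,\qquad g(u):=\int_SU_u.$$
Let $y_i,D_i,g_i$ be the averages of $y,D,g$ over $V_i$. For $w\in S$ put
$$T(w):=\sum_iM_i(w),\qquad s(w):=\int_SW_w,\qquad s'(w):=\int_SW_wT.$$
Finally, let
$$\zeta:=\sum_iy_i,\qquad E:=\sum_iD_i,\qquad P:=\int_Ss.$$
Thus $E$ measures the edges missing between the sets $V_i$, and $P$ measures the edges inside $S$. Counting $U$-degrees gives
$$1+y(u)=n_i+D(u)+g(u),\qquad1+y(w)=m-s(w)+\sum_in_iM_i(w)\tag{3.7}$$
for $u\in V_i$ and $w\in S$. In particular $T\le2(1+y)$, and $g=o(1)$ uniformly. Averaging the first identity and summing over $i$ gives
$$E=m-z+\zeta-\int_ST.\tag{3.8}$$

**Claim 4.** *For $w\notin Z\cup V_i$,*
$$M_i(w)\le3\varepsilon,\qquad n_iM_i(w)\le y(w)+2\int_{V_i}|y|.\tag{3.9}$$
*The numbers $g_i$, $y_i$ and $\zeta$ are $o(\delta)$. The numbers $E$, $\int_ST$, $|1-m|$ and $|1-n_i|$ are $O(\delta)$.*

*Proof.* The first inequality follows from Claim 2(a). So $W_w>0$ on a subset of $V_i$ of measure at least $1/2$. On this subset $n_iM_i(w)\le y(w)+y(u)$, and averaging gives the second inequality.

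By Claim 1, $y_i$ and $\zeta$ are $O(Y)$. Integrating (3.9) gives $E=O(kY)$ and $\int_{S\setminus Z}M_i=O(Y)$. Also $\int_ZT=o(\delta)$ by (3.4). This bounds $E$, $g_i=\int_SM_i$ and $\int_ST$. The last two bounds follow from (3.8) and (3.7). ∎

For $w\in S$, and for $u\in V_i$ and $v\in V_j$ with $i\ne j$, define the *slacks*
$$\begin{aligned}\sigma_i(w)&:=y(w)+y_i-n_iM_i(w)-\int_SU_wM_i,\\\tau(u,v)&:=y(u)+y(v)-n_jM_j(u)-n_iM_i(v)-\int_SU_uU_v.\end{aligned}$$
They vanish for $W^*$ with its natural partition. For $W$ they can be negative, because (3.1) only constrains edges. Put $\sigma:=\sum_i\sigma_i$. The average of $\tau$ over $V_i\times V_j$ is
$$\tau_{ij}=y_i+y_j-(n_i+n_j)M_{ij}-\int_SM_iM_j.\tag{3.10}$$
The total absolute slack is
$$\Gamma:=\sum_i\int_S|\sigma_i|+\sum_{i\ne j}\frac1{n_in_j}\iint_{V_i\times V_j}|\tau|,$$
where sums over $i\ne j$ are over ordered pairs. From (3.7) and (3.8),
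$$(k-1)y(w)=1-z+s(w)-s'(w)-E+\sigma(w)\qquad(w\in S).\tag{3.11}$$

We need two estimates for $\sigma_i$. First let $w\in S\setminus Z$. For $u\in V_i$ put
$$\rho(u):=D(u)+\int_SW_wU_u\ge0,\qquad\ell:=y(w)+n_i-1-n_iM_i(w).$$
By (3.1) and (3.7), we have $\ell+\rho(u)\ge0$ whenever $W(w,u)>0$. Multiply by $W(w,u)$ and average over $V_i$. This gives $(1-M_i(w))\ell+\bar\rho\ge0$, where $\bar\rho$ is the average of $\rho$. Since $\sigma_i(w)=\ell+\bar\rho$, we obtain
$$\sigma_i(w)\ge-2M_i(w)\Big(D_i+\int_SW_wM_i\Big)\qquad(w\in S\setminus Z).\tag{3.12}$$
For $w\in Z$, the definition gives directly
$$\sum_i|\sigma_i(w)-y(w)|=O(1+y(w))=o(ky(w)).\tag{3.13}$$
Thus $k\int_Zy=O(\Gamma)$. Using $y\le N$ and $\int_Ss'=\int_SsT$, we deduce that
$$\begin{gathered}\int_Z(1+y)=o(\Gamma),\qquad\int_Z(1+y)^2=O(\Gamma),\\\int_Ss'=O\Big(P+\int_Z(1+y)\Big).\end{gathered}\tag{3.14}$$

**Claim 5.** *The difference $\Delta:=m-m_*$ is non-negative, and $E+P\le(2+o(1))\Delta$.*

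*Proof.* By (3.12), $\sigma\ge-E-s'$ on $S\setminus Z$. By (3.13), $\sigma\ge ky/2$ on $Z$. Together with the last estimate in (3.14), these give $\int_S(\sigma-s')\ge-O(E+P)$. So (3.11) yields
$$\int_Sy\ge\frac{m(1-z)}{k-1}-O\Big(\frac{E+P}k\Big).$$
Consequently
$$\begin{aligned}N+Y=\iint U&=\sum_in_i^2+\sum_in_iD_i+2\int_S(1+y)-(m^2-P)\\&\ge F(m)+(1-o(1))(E+P),\end{aligned}$$
where
$$F(x):=\frac{(N-x)^2}k+\frac{2x(k-z)}{k-1}-x^2.$$
The same count for $W^*$ gives $N+Y=F(m_*)$. Since $\alpha>1-1/k$, we also have $F(0)=N^2/k>N+Y$. Thus $F(m)\le F(m_*)<F(0)$, and concavity of $F$ forces $m\ge m_*$. Finally $F'(x)=-2x+O(1/k)$ on $[0,2]$, so $F(m_*)-F(m)\le(2+o(1))\Delta$. ∎

Note that $\Delta=O(\delta)$ by Claim 4. Our aim is to prove that
$$\Pi:=\delta\Delta+P+\Gamma$$
vanishes. The factor $\delta$ has to be kept in all estimates, since $\delta$ may tend to zero arbitrarily fast.

### 3.3 Bounding the error terms

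**Claim 6.** *We have $\int_S\sigma+\frac12\sum_{i\ne j}\tau_{ij}\ge\frac12\Gamma-o(\Pi)$.*

*Proof.* It suffices to show that negative values of the slacks contribute $o(\Pi)$ to $\Gamma$. By (3.12) and (3.13), the negative values of the $\sigma_i$ contribute at most
$$2\sum_ig_iD_i+6\varepsilon\int_Ss'+O\Big(\int_Z(1+y)\Big).$$
This is $o(\Pi)$ by Claims 4 and 5 and by (3.14).

By (3.1), $\tau(u,v)$ can be negative only if $U(u,v)=1$. By (3.9), always $\tau(u,v)\ge-O(Y)-g(u)$. So the negative values of $\tau$ contribute $O(YE+\int_VDg)$, and $YE=o(\Pi)$. If $\theta<1$, then $\delta$ is bounded away from zero, and $\int_VDg=o(E)=o(\Pi)$.

Suppose that $\theta=1$, and let $H:=\{u\in V:y(u)>\varepsilon\delta\}$. By (3.7) and Claim 4, $D(u)\le y(u)+O(\delta)$. For $u\in H\cap V_i$, Claim 4 therefore gives
$$\sum_{j\ne i}\frac1{n_j}\int_{V_j}\tau(u,v)\,dv=(k-1)y(u)-D(u)+O(\delta)\ge\frac k2y(u).$$
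Hence $\int_Hy=O(\Gamma/k)$. On $H$ we have $D=O(y/\varepsilon)$, so $\int_HDg=o(\Gamma)$.

For $u\in V\setminus H$, we have
$$\int_SW(u,w)C(u,w)\,dw\ge\int_SU(u,x)\big(m-g(u)-s(x)\big)\,dx\ge g(u)\big(m-g(u)\big)-P.$$
By (3.1), the left side is at most $m\varepsilon\delta+2Y$. Thus $g(u)=o(\delta)+O(P)$. Since $E=O(\Delta)=o(1)$, it follows that $\int_{V\setminus H}Dg=o(\Pi)$. ∎

Next we bound the deviation of $W$ from $W^*$. Put
$$X_i(w):=M_i(w)-M_*,\qquad\Lambda(w):=\sum_i|X_i(w)|\qquad(w\in S),$$
$$\Xi:=\sum_i|y_i-y_*|,\qquad Q_{ij}:=\int_SM_iM_j-m_*M_*^2.$$
Let $\lambda:=s+s'+\sum_i|\sigma_i|$. By (3.14), $\int_S\lambda=O(P+\Gamma)$.

**Claim 7.** *We have*
$$k\Xi=O(\Delta+\Gamma),\qquad\Lambda(w)=O(\lambda(w)+\Delta+\Gamma),$$
$$\sum_{i\ne j}|Q_{ij}|=O(\Pi),\qquad\sum_i\int_SX_i^2=o(\Pi).$$

*Proof.* Comparing (3.11) for $W$ and $W^*$ gives $k|y(w)-y'_*|=O(\lambda(w)+\Delta)$. The definition of $\sigma_i$ and (3.2) give
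$$n_iX_i(w)+\int_SX_i=(y(w)-y'_*)+(y_i-y_*)-(n_i-n_*+\Delta)M_*+\int_SW_wM_i-\sigma_i(w).$$
The integral of the left side over $S$ is $(n_i+m)\int_SX_i$. We can thus bound first $\int_SX_i$ and then $X_i(w)$. Summing over $i$, we get
$$\Lambda(w)=O\Big(\lambda(w)+\Delta+\Gamma+\Xi+M_*\sum_i|n_i-n_*|\Big).$$
By (3.2) and (3.7),
$$n_i-n_*=y_i-y_*-D_i-\int_SX_i-\Delta M_*.$$
So the last term in the bound on $\Lambda(w)$ is $O(\Delta+\Xi+\int_S\Lambda)/k$. Integrating over $S$ allows us to absorb $\int_S\Lambda$, and we obtain
$$\Lambda(w)=O(\lambda(w)+\Delta+\Gamma+\Xi).\tag{3.15}$$

Next,
$$\sum_{i\ne j}|Q_{ij}|\le\int_S(T+kM_*)\Lambda+\Delta k^2M_*^2.$$
The integral over $Z$ is $O(\Gamma)$ by (3.14), since $\Lambda\le T+kM_*$. Outside $Z$ we use (3.15), together with $T=O(1)$ and $\int_S(T+kM_*)=O(\delta)$. This gives $\sum_{i\ne j}|Q_{ij}|=O(\Pi+\delta\Xi)$.

By (3.10), the numbers $x_i:=y_i-y_*$ satisfy
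$$x_i+x_j=\tau_{ij}+Q_{ij}+(n_i+n_j)M_{ij},\qquad\text{where}\quad\sum_{i\ne j}(n_i+n_j)M_{ij}=2E.\tag{3.16}$$
Averaging the identity $2x_i=(x_i+x_j)+(x_i+x_l)-(x_j+x_l)$ over distinct indices shows that
$$k\Xi=O\Big(\sum_{i\ne j}|x_i+x_j|\Big)=O(\Delta+\Gamma+\Xi).$$
This proves the first estimate of the claim, and the next two follow.

Finally, let $w\in S\setminus Z$. By (3.9), $\max_i|X_i(w)|$ is both $O(\varepsilon)$ and $O(|y(w)|+\delta/k)$. Hence
$$\sum_i\int_{S\setminus Z}X_i^2=O\Big(\varepsilon\int_S\lambda+\frac\delta k(\Delta+\Gamma)\Big)=o(\Pi).$$
On $Z$ we have $\sum_iX_i^2\le\Lambda=O(1+y)$, and (3.14) applies. ∎

### 3.4 The final comparison

Let $n:=(N-m)/k$ be the average of the $n_i$, and put
$$t:=n-\min_in_i\ge0,\qquad K:=\sum_i(n_i-n)y_i.$$
Then $Y=n\zeta+K+\int_Sy$. The numbers $n_i-n$ are $o(1)$ and sum to zero. So (3.16) and Claim 7 give
$$(k-2)K=\sum_{i\ne j}(n_i-n)(x_i+x_j)\ge-2tE-o(\Pi).\tag{3.17}$$

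**Claim 8.** *With $\psi(x):=(3x-x^3)/2$, we have*
$$\psi(m)-\psi(m_*)+\frac{mP}2+\frac\Gamma2\le4t\Delta+o(\Pi).$$

*Proof.* Put $a(w):=1-m+s(w)$ and $\kappa:=k/(k-1)$. By (3.7) and (3.10),
$$\begin{aligned}\int_S\sigma&=(k-1)\int_Sy+m\zeta-\int_Sa-\int_S(1-a)T,\\\frac12\sum_{i\ne j}\tau_{ij}&=(k-1)\zeta-E-\frac12\int_S\Big(T^2-\sum_iM_i^2\Big).\end{aligned}$$
Add these, eliminate $E$ by (3.8), and complete the square in $T$. With $B(m):=(m-z)/\kappa+m-1$, we obtain the identity
$$\begin{aligned}(k-1)(Y-K)+B(m)\zeta+z={}&m+\int_S\Big(a-\frac\kappa2a^2\Big)+\frac1{2\kappa}\int_S(T-\kappa a)^2\\&-\frac12\sum_i\int_S\Big(M_i-\frac Tk\Big)^2+\int_S\sigma+\frac12\sum_{i\ne j}\tau_{ij}.\end{aligned}\tag{3.18}$$
It also holds for $W^*$, with the same $Y$ and $z$. For $W^*$, both $K$ and the second line vanish. We subtract the two identities term by term.

*The left side.* We have $B(m)=O(\delta)$ and $B(m)-B(m_*)=O(\Delta)$. Also $ky_*=O(\delta/k)$ and $|\zeta-ky_*|\le\Xi$. So the term $B(m)\zeta$ changes by $o(\Pi)$. By (3.17), Claim 5 and $t=O(\delta)$, the left side changes by at most $4t\Delta+o(\Pi)$.

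*The first two terms on the right.* Since $\int_Ss^2\le mP$,
$$m+\int_S\Big(a-\frac\kappa2a^2\Big)\ge\psi(m)-\frac{m(1-m)^2}{2(k-1)}+\Big(\frac m2-O(1/k)\Big)P,$$
with equality for $W^*$. The middle term changes by $O(\delta\Delta/k)$. So the change here is at least $\psi(m)-\psi(m_*)+mP/2-o(\Pi)$.

*The square.* For $W^*$, the function $T-\kappa a$ is the constant $r:=kM_*-\kappa\delta$, which is $O(\delta/k)$ by (3.3). By convexity,
$$\int_S(T-\kappa a)^2-m_*r^2\ge2r\Big(\int_S(T-\kappa a)-m_*r\Big)-\Delta r^2.$$
The expression in the large brackets is $O(\Delta+\Gamma)$, by (3.8), Claims 5 and 7, and $\int_Sa=m(1-m)+P$. So this change is at least $-o(\Pi)$.

*The second line.* We have $\sum_i(M_i-T/k)^2\le\sum_iX_i^2$. By Claims 6 and 7, the second line of (3.18) is at least $\Gamma/2-o(\Pi)$.

Together these four estimates prove the claim. ∎

We now show that $\Pi=0$ for large $k$.

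**Case 1: $\theta<1$.** Here $\psi'(\theta)>0$, $t=o(1)$ and $P=O(\Delta)$. Claim 8 gives $\Delta+\Gamma=o(\Delta+\Gamma)$. So $\Delta=\Gamma=0$, and hence $\Pi=0$.

**Case 2: $\theta=1$.** Here $\delta\to0$, so
$$\psi(m)-\psi(m_*)=\frac32\int_{m_*}^m(1-x^2)\,dx=\frac32\Delta(2\delta-\Delta)+o(\delta\Delta).$$
We bound $t$ in two ways.

First, (3.7) and Claim 4 give $n\le1+o(\delta)$ and $n_i\ge1-D_i-o(\delta)$. Since $M_{ij}=M_{ji}$, we have $E\ge(2-o(1))D_i$. By Claim 5,
$$t\le\Delta+o(\delta).\tag{3.19}$$

Second, the greedy choice gives $n_i\ge n_{k+1}=1+o(1)$. By Claim 2(a), every $w\in S\setminus(Z\cup V_{k+1})$ has $s(w)\ge1/2$. Thus $m-n_{k+1}\le2P+|Z|$. Since $1-m=\delta-\Delta$, we get
$$0\le t\le\delta-\Delta+2P+o(\delta).\tag{3.20}$$

Add (3.19) to twice (3.20). As $\Delta P=o(P)$, this gives
$$4t\Delta\le\frac43\Delta(2\delta-\Delta)+o(\Pi).$$
Also, (3.20) implies $\Delta(2\delta-\Delta)\ge\delta\Delta-o(\Pi)$. Claim 8 now yields
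$$\frac{\delta\Delta}6+\frac P2+\frac\Gamma2\le o(\Pi),$$
so again $\Pi=0$.

Since $\delta>0$, in both cases $\Delta=P=\Gamma=0$. Claims 5 and 7 then give $E=\Xi=0$ and $\Lambda=0$. Thus $S$ is an independent set of measure $m_*$, the independent sets $V_i$ are completely joined to each other, and $M_i=M_*$ on $S$. By (3.2) and (3.7), each $V_i$ has measure $n_*$.

Finally, $\tau=0$ means that (3.1) is an equality for $u\in V_i$ and $v\in V_j$ with $i\ne j$. So
$$(k-2)n_*+\int_SW_uW_v=N-2=(k-2)n_*+p^2m_*.$$
All conditions of Definition 1.5 hold, and therefore $W\in\mathcal H_\alpha$. This contradiction proves Theorem 1.6. ∎
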